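\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Homogeneous and single-record multivariate generating functions for random multiplicative cascade processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the $n$-point generating function of a binary random multiplicative cascade in the form in which it is measured, as a spatial average at fixed lags. Its ensemble mean is an exact product of matrices of size at most $n\times n$, built from the branching generating function. When the two multipliers have the same distribution, its value in one finite record obeys a max--min principle, valid for all real orders, all lags and all record lengths. This yields the almost sure $n$-point scaling exponents, also after coarse graining. Two-point correlations freeze even in the $p$-model, and in general they need not be power laws in the separation. From four points on, the exponents can depend on the binary digits of the lags.
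\end{abstract}

\maketitle

Random multiplicative cascades are standard models of intermittent fields, above all of the energy dissipation in fully developed turbulence \cite{MS91}. They are usually characterized by multifractal exponents, which are one-point quantities and say nothing about the spatial arrangement of the field.

Greiner, Eggers and Lipa \cite{GEL} solved the multivariate problem. They showed that the cumulant generating function of the logarithmic field is a sum of branching generating functions (b.g.f.), one for each node of the tree. This solution describes ensemble averages at fixed positions in the tree. A measurement supplies a single finite record, which is averaged over position at fixed lags. Both differences matter: the spatial average mixes trees of different shapes, and a finite record lacks the rare events that dominate high moments.

Each difference has been treated in special cases. Spatially averaged two-point moments were studied in Refs.\ \cite{CD87,MC90}, and Eggers, Dziekan and Greiner \cite{EDG} obtained the homogeneous one- and two-point cumulants. Sabiu \cite{Sabiu} recently averaged over the alignments of pairs and $2\times2$ blocks of neighbouring bins. Homogeneous ensemble averages for all $n$ are known for continuous cascades \cite{BM03,SBE}, which require infinitely divisible log-multipliers. For a finite record, the one-point exponents are known to become linear beyond a critical order \cite{Molchan,OW}, which depends on the record length \cite{BGHM}. This is the freezing transition of random energy models \cite{DS88,AMBA}. We know of no corresponding result for two or more lagged points. In this letter we obtain both the homogeneous generating function and its single-record counterpart for every $n$.

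We begin with the notation. A cascade of $J$ steps covers $N=2^J$ sites, and independent cascades are placed side by side to cover all integers $x$ \cite{GGL}. The bin of generation $j$ containing $x$ has the number $[x]_j=\lfloor x/2^{J-j}\rfloor$. The binary digits of $x \bmod N$ are $k_1\cdots k_J$, so that $[x]_j=2[x]_{j-1}+k_j$. Each bin gives its two halves positive multipliers, drawn from a splitting function $p(q_0,q_1)$ independently of all other branchings. If $q_j(x)$ is the multiplier of the bin $[x]_j$, the field is $\epsilon(x)=q_1(x)\cdots q_J(x)$. We assume that the b.g.f.
\begin{equation}
Q[\mu_0,\mu_1]=\ln\langle q_0^{\mu_0}q_1^{\mu_1}\rangle
\end{equation}
is finite for all real arguments.

Fix real orders $\lambda_1,\dots,\lambda_n$ and integer lags $0=d_1<\dots<d_n<N$. A record of $L\ge1$ integral lengths yields the sum
\begin{equation}
S=\sum_{x=0}^{LN-1}\prod_{i=1}^n\epsilon(x+d_i)^{\lambda_i}
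 =\sum_x e^{W_1(x)+\dots+W_J(x)},
\label{S}
\end{equation}
where $W_j(x)=\sum_i\lambda_i\ln q_j(x+d_i)$. The measured generating function is $\ln(S/LN)$, and the homogeneous ensemble generating function is $\overline K=\ln(\langle S\rangle/LN)$. For fixed $x$ the $W_j(x)$ are independent, and the solution of Ref.\ \cite{GEL} reads
\begin{equation}
\ln\langle e^{W_j(x)}\rangle=\sum_{z}Q[\ell_{2z},\ell_{2z+1}].
\label{gel}
\end{equation}
Here $\ell_b$ is the sum of the $\lambda_i$ whose points lie in bin $b$ of generation $j$.

To average over $x$ we follow the carries in the additions $x+d_i$, a device also used for correlations of digit sums \cite{EP}. Write
\begin{equation}
[x+d_i]_j=[x]_j+[d_i]_j+c_i .
\end{equation}
The carry $c_i$ is 1 if the remainders of $x$ and $d_i$ modulo $2^{J-j}$ add up to at least $2^{J-j}$, and 0 otherwise. As the remainder of $x$ grows, carries switch on and never off, while $c_1=0$ throughout. The set $\mathcal C_j$ of possible carry vectors $c$ therefore has at most $n$ elements, and $\mathcal C_J=\{0\}$.

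Given $c\in\mathcal C_j$ and the digit $k_j=k$, put
\begin{equation}
b_i=k+[d_i]_j+c_i,\qquad
c_i'=\lfloor b_i/2\rfloor-[d_i]_{j-1}.
\label{carry}
\end{equation}
Then $c'=c'(k,c)$ is the carry vector of generation $j-1$. The $b_i$ are the bin numbers of the $n$ points up to the even shift $2[x]_{j-1}$, which leaves (\ref{gel}) unchanged. With $\ell_b=\sum_{i:\,b_i=b}\lambda_i$, define
\begin{equation}
M_j(c',c)=\frac12\sum_{k:\,c'(k,c)=c'}
\exp\Bigl(\sum_zQ[\ell_{2z},\ell_{2z+1}]\Bigr).
\label{M}
\end{equation}
Summing over the digits in the order $k_J,\dots,k_1$ gives
\begin{equation}
\overline K=\ln\bigl[(1,\dots,1)\,M_1M_2\cdots M_J\bigr],
\label{K}
\end{equation}
where $M_J$ has a single column. Eqs.\ (\ref{carry})--(\ref{K}) are our first result: the exact homogeneous generating function for any splitting function and any number of points. Its derivatives at $\lambda=0$ are the homogeneous cumulants of $\ln\epsilon$, which for $n\le2$ are those of Ref.\ \cite{EDG}.

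We now turn to $S$ itself. From here on $q_0$ and $q_1$ have the same distribution, though they may be correlated, and we write $\phi(\mu)=Q[\mu,0]=Q[0,\mu]$. The $i$th gap, of length $g_i=d_{i+1}-d_i$, is cut at generation
\begin{equation}
s_i(x)=\min\{j\ge0:\ [x+d_i]_j\ne[x+d_{i+1}]_j\}.
\end{equation}
The gaps with $s_i\le j$ divide the points into a set $\pi_j$ of clusters $\Gamma$, with total orders $\lambda_\Gamma=\sum_{i\in\Gamma}\lambda_i$. By (\ref{gel}),
\begin{equation}
\Lambda_j(m)\equiv\ln\langle e^{mW_j(x)}\rangle
=\sum_{\Gamma\in\pi_{j-1}}Q[m\lambda_{\Gamma_0},m\lambda_{\Gamma_1}],
\label{Lambda}
\end{equation}
where $\Gamma_0,\Gamma_1$ are the left and right parts into which generation $j$ cuts $\Gamma$. An uncut cluster contributes $\phi(m\lambda_\Gamma)$. Thus $\Lambda_j$ depends on $x$ only through $s=(s_1,\dots,s_{n-1})$.

Only finitely many functions $\Lambda_j$ can occur. Let $B$ bound $|\Lambda_j|$, $|\Lambda_j'|$ and $\Lambda_j''$ on $[-1,1]$ for all of them. Since $\Lambda_j(0)=0$ and $\Lambda_j''\ge0$,
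\begin{equation}
0\le\frac{d}{dm}\frac{\Lambda_j(m)}{m}
=\frac{m\Lambda_j'-\Lambda_j}{m^2}\le B
\quad(0<m\le1).
\label{B}
\end{equation}
All constants below depend only on $n$, the $\lambda_i$ and $p$.

A \emph{digit set} consists of all $x\in[0,LN)$ for which some of the digits $k_j$ have prescribed values, the others being free. A \emph{cell} is a digit set on which $s$ is constant. The condition $s_i(x)=j$ confines $x$ modulo $2^{J-j+1}$ (modulo $N$ if $j=0$) to one cyclic interval. Such an interval is a disjoint union of at most $4J$ dyadic intervals, each of which defines a digit set. Nonempty intersections of digit sets are digit sets. The record can hence be partitioned into at most
\begin{equation}
[4J(J+1)]^{n-1}
\label{count}
\end{equation}
cells.

For a cell $X$, put $h_j=\ln2$ if $k_j$ is free and $h_j=0$ otherwise, and then add $\ln L$ to $h_1$. Let $H_j=h_1+\dots+h_j$ and $H_0=0$. For $j\ge1$ the cell meets $e^{H_j}$ bins of generation $j$ and has $e^{H_J-H_j}$ sites in each. Define
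\begin{align}
F_X(m)&=\sum_{j=1}^J\frac{h_j+\Lambda_j(m_j)}{m_j},\nonumber\\
F_X&=\inf_{0<m_1\le\dots\le m_J\le1}F_X(m).
\label{F}
\end{align}
This is the variational form familiar from generalized random energy models and time-inhomogeneous branching random walks \cite{DG86,BK04,Mallein}. Our sum is not of that type, because the carries are set by the fine digits of $x$ and because different $x$ share multipliers through different lags. We therefore prove directly that $\ln S$ is close to the largest $F_X$.

Fix a cell, and let $m$ minimize $F_X(m)$ under the extra constraint $m_1\ge\theta=J^{-1/4}$. By (\ref{B}), raising all smaller $m_j$ to $\theta$ costs at most $B\theta J$, so
\begin{equation}
F_X\le F_X(m)\le F_X+BJ^{3/4}.
\label{floor}
\end{equation}
Set $m_{J+1}=1$, $\beta_j=1/m_j-1/m_{j+1}\ge0$ and
\begin{equation}
U_j(x)=\sum_{l\le j}\,[m_lW_l(x)-\Lambda_l(m_l)].
\end{equation}
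Then $\langle e^{U_j(x)}\rangle=1$, and summation by parts gives
\begin{equation}
\sum_jW_j=\sum_j\frac{\Lambda_j(m_j)}{m_j}+\sum_j\beta_jU_j+U_J .
\label{abel}
\end{equation}

The upper bound follows from Markov's inequality. The variable $U_j(x)$ depends on $x$ only through $[x]_j$ and the carry vector, so there are at most $ne^{H_j}$ different ones in $X$. Except with probability $(nJ+1)e^{-y}$ we thus have $U_j(x)\le H_j+y$ for all $j$ and all $x\in X$, and also $\sum_{x\in X}e^{U_J(x)}\le e^{H_J+y}$. Now
\[
\sum_j\beta_jH_j+H_J=\sum_j\frac{h_j}{m_j},\qquad
\sum_j\beta_j+1=\frac1{m_1}.
\]
By (\ref{abel}), the contribution of $X$ to $S$ is at most $\exp[F_X(m)+y/\theta]$. Taking $y=2\sqrt J$ and using (\ref{count}) and (\ref{floor}), we find for large $J$
\begin{equation}
\ln S\le\max_XF_X+(B+3)J^{3/4},
\label{upper}
\end{equation}
except with probability $\frac12e^{-\sqrt J}$.

For the lower bound we need the optimality conditions for $m$. Let $R_0=0$ and
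\begin{equation}
R_j=\sum_{l\le j}\,[h_l+\Lambda_l(m_l)-m_l\Lambda_l'(m_l)].
\end{equation}
The $l$th bracket is the derivative of $F_X(m)$ with respect to $1/m_l$. If $\beta_j>0$, we may lower $1/m_1,\dots,1/m_j$ by a common small amount, so $R_j\le0$. Next let $j_0$ be the number of indices with $m_j=\theta$. For $j\le j_0$, Eq.\ (\ref{B}) gives $R_j\ge-B\theta^2J$. For $j>j_0$ we may raise $1/m_{j_0+1},\dots,1/m_j$ by a common small amount, so $R_j\ge R_{j_0}$. Consequently
\begin{equation}
R_j\ge-B\sqrt J\quad(0\le j\le J),
\label{R}
\end{equation}
and, summing by parts once more,
\begin{align}
F_X(m)&=\sum_j\Lambda_j'(m_j)+\sum_j\beta_jR_j+R_J\nonumber\\
&\le\sum_j\Lambda_j'(m_j)+R_J .
\label{dual}
\end{align}

With $A=2\sqrt{BJ}$, call $x\in X$ good if
\begin{align}
&|U_j(x)-H_j+R_j|\le A\quad\text{for all }j,\nonumber\\
&\sum_j[W_j(x)-\Lambda_j'(m_j)]\ge-A .
\end{align}
Under the tilted law with density $e^{U_J(x)}$, the $W_j(x)$ are independent, with means $\Lambda_j'(m_j)$ and variances at most $B$. The mean of $U_j(x)$ is then $H_j-R_j$. By the inequalities of Kolmogorov and Chebyshev, $x$ is good with tilted probability at least $1/2$. Undoing the tilt, the number $\mathcal N$ of good sites satisfies
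\begin{equation}
\langle\mathcal N\rangle\ge\tfrac12e^{R_J-A}.
\label{first}
\end{equation}

For $x,x'\in X$, let $j\ge0$ be the first generation in which none of the points $x+d_i$ shares a bin with any of the points $x'+d_l$. If there is no such generation, put $j=J$. Then $U_J(x')-U_j(x')$ is independent of $W_1(x),\dots,W_J(x)$, and its exponential has mean 1. If $x'$ is good, it is at least $H_J-H_j-R_J+R_j-2A$. Given that $x$ is good, $x'$ is therefore good with probability at most
\[
\exp(H_j-H_J+R_J-R_j+2A).
\]
For given $x$ and $j\ge1$, the site $x'$ lies in one of $n^2$ intervals of length $2^{J-j+1}$, each meeting at most three bins of generation $j$. There are hence at most $3n^2e^{H_J-H_j}$ such sites, a bound which is trivial for $j=0$. With (\ref{R}),
\begin{equation}
\langle\mathcal N^2\rangle\le
3n^2(J+1)\,e^{R_J+2A+B\sqrt J}\langle\mathcal N\rangle .
\label{second}
\end{equation}
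If $\mathcal N\ge\langle\mathcal N\rangle/2$, then (\ref{dual})--(\ref{first}) give $S\ge\frac14e^{F_X-2A}$. The Paley--Zygmund inequality yields
\begin{equation}
\Pr\bigl\{S\ge\tfrac14e^{F_X-2A}\bigr\}\ge
\frac{e^{-3A-B\sqrt J}}{24n^2(J+1)} .
\label{PZ}
\end{equation}

This small probability is amplified by concentration. The combination is due to Frieze \cite{Frieze}, and the martingale estimate follows Liu and Watbled \cite{LW}. Let $S_j$ be the sum (\ref{S}) with $W_j$ omitted, and let $Y_j=\ln(S/S_j)$. Then $e^{Y_j}$ is an average of the $e^{W_j(x)}$ with weights independent of generation $j$. By convexity, $e^{-Y_j}$ is at most the same average of the $e^{-W_j(x)}$. Writing $E_j$ for the mean conditioned on the first $j$ generations, we get $E_{j-1}e^{\pm Y_j}\le e^B$.

Since $S_j$ does not involve generation $j$, the martingale increments of $\ln S$ are $V_j=E_jY_j-E_{j-1}Y_j$. Jensen's inequality gives $E_{j-1}e^{\pm V_j}\le e^{2B}$. With $C_1=2e^{2B}$ and $|\zeta|\le1$ it follows that
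\[
E_{j-1}e^{\zeta V_j}\le1+\zeta^2E_{j-1}e^{|V_j|}\le e^{C_1\zeta^2}.
\]
Hence, for $0\le z\le2C_1J$,
\begin{equation}
\Pr\{|\ln S-\langle\ln S\rangle|>z\}\le2e^{-z^2/(4C_1J)} .
\label{conc}
\end{equation}
Take $z$ to be a large multiple of $J^{3/4}$, so that for large $J$ this bound is below both $\frac12e^{-\sqrt J}$ and the right side of (\ref{PZ}). The event in (\ref{PZ}) must then contain a realization with $|\ln S-\langle\ln S\rangle|\le z$. This forces $\langle\ln S\rangle\ge F_X-2A-\ln4-z$ for every cell.

Together with (\ref{upper}) and (\ref{conc}), this proves our main result. \emph{There are constants $C$ and $J_0$, depending only on $n$, the $\lambda_i$ and $p$, such that for all $J\ge J_0$, all $L\ge1$ and all lags,}
\begin{equation}
\Pr\Bigl\{\bigl|\ln S-\max_XF_X\bigr|>CJ^{3/4}\Bigr\}\le e^{-\sqrt J}.
\label{main}
\end{equation}
The maximum may be taken over all cells, or only over the polynomially many cells of the partition. For comparison, a cell contributes exactly $e^{F_X(1,\dots,1)}$ to $\langle S\rangle$, so that
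\begin{equation}
\ln\langle S\rangle=\max_XF_X(1,\dots,1)+O(\ln J).
\label{ann}
\end{equation}
A record is frozen when some $m_j<1$ does better than $m_j\equiv1$.

To extract scaling exponents we must know which cells exist. Let $T_i=J-\lceil\log_2g_i\rceil$. Then $s_i\le T_i+1$, and cuts much earlier than $T_i$ are restricted in two ways.

(i) If $s_i(x)\le j<T_i$, then $x$ modulo $2^{J-j}$ lies in a fixed cyclic interval of length $g_i\le2^{J-T_i}$. The word $k_{j+1}\cdots k_{T_i}$ thus has at most two possible values.

(ii) Let $r$ be the longest run of equal digits, leading zeros excluded, in the binary expansions of the differences $d_l-d_i$ with $i+2\le l\le n-1$. For $n\le3$ put $r=0$. Then for any two gaps $i<l$,
\begin{equation}
\min(T_i,T_l)-\max(s_i,s_l)\le r .
\label{overlap}
\end{equation}
To see this, let $j=\max(s_i,s_l)$ and $T=\min(T_i,T_l)$, and suppose $j<T$. The intervals $(x+d_i,x+d_{i+1}]$ and $(x+d_l,x+d_{l+1}]$ contain distinct multiples of $2^{J-j}$. For $l=i+1$ this is impossible, since $g_i+g_l\le2^{J-j}$. Otherwise $d_l-d_i$ differs from a positive multiple of $2^{J-j}$ by less than $2^{J-T}$, so its digits $j+1,\dots,T$ form a run.

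Now let $J\to\infty$ with $T_i/J\to t_i$ and $J^{-1}\log_2L\to\chi<\infty$. We call the lags nonresonant if $r=o(J)$. This always holds for $n\le3$, and it is typical for any $n$.\footnote{Draw the gaps independently and uniformly from ranges $G_i\le g_i<2G_i$. Conditioning on all gaps between $d_i$ and $d_l$ but the one with the largest range shows that a run of length $r$ at a given place has probability $O(2^{-r})$. Hence $r=O(\ln J)$ almost surely.} Call $\sigma=(\sigma_1,\dots,\sigma_{n-1})$ admissible if $0\le\sigma_i\le t_i$ and the open intervals $(\sigma_i,t_i)$ are pairwise disjoint. Let $h_\sigma(u)$ be 0 on these intervals and $\ln2$ elsewhere. Let $\pi_\sigma(u)$ be the set of clusters obtained by cutting the gaps with $\sigma_i<u$. \emph{For nonresonant lags, $J^{-1}\ln S$ converges almost surely to}
\begin{align}
\Phi=\max_\sigma\inf_m\Bigl\{&\frac{\chi\ln2}{m(0)}
+\int_0^1\frac{du}{m(u)}\Bigl[h_\sigma(u)\nonumber\\
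&+\sum_{\Gamma\in\pi_\sigma(u)}\phi\bigl(m(u)\lambda_\Gamma\bigr)\Bigr]\Bigr\},
\label{Phi}
\end{align}
\emph{where $\sigma$ is admissible and $m:[0,1]\to(0,1]$ is nondecreasing.} The exponent of $\langle S\rangle$ is obtained by setting $m\equiv1$.

By (\ref{main}) and the Borel--Cantelli lemma, it suffices to prove $\max_XF_X/J\to\Phi$. To compare $F_X/J$ with the integral, impose $m\ge\theta$, now with a fixed small $\theta$. By (\ref{B}) this changes each infimum by at most $B\theta$. All terms are then bounded, so $o(J)$ exceptional generations are negligible. These include the generations $s_i$, the only ones in which $\Lambda_j(m)$ differs from $\sum_{\Gamma\in\pi_j}\phi(m\lambda_\Gamma)$. Since $m$ is monotone, the sums approach the integrals uniformly in $m$, and we may finally let $\theta\to0$.

Take maximizing cells, and a subsequence along which $s_i/J\to\sigma_i$. By (\ref{overlap}), $\sigma$ is admissible. By (i), at most one digit between $s_i$ and $T_i$ is free. As $F_X$ increases with each $h_j$, the upper limit of $\max_XF_X/J$ is at most the value of (\ref{Phi}) at this $\sigma$.

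Conversely, let $\sigma$ be admissible. For the gaps with $\sigma_i<t_i$, choose $1\le a_i\le T_i$ with $a_i/J\to\sigma_i$, such that the blocks of generations $a_i,\dots,\min(T_i+2,J)$ are disjoint. The condition $s_i=a_i$ defines a cyclic interval of length $g_i>2^{J-T_i-1}$ modulo $2^{J-a_i+1}$. It can therefore be enforced by prescribing the digits of the $i$th block. Doing so for all blocks gives a digit set $X_0$.

Consider a remaining gap $l$, and put $\nu=n(r+4)$. Suppose some $x\in X_0$ has $s_l\le T_l-\nu$. By (\ref{overlap}), the generations $T_l-\nu+1,\dots,T_l$ meet each block at most $r+3$ times, so at least $n$ of their digits are free in $X_0$. By (i), such sites form at most a fraction $2^{1-n}$ of $X_0$. Since $(n-1)2^{1-n}\le1/2$, at least half of $X_0$ has $s_l>T_l-\nu$ for all remaining gaps. By (\ref{count}), intersecting $X_0$ with a suitable cell of the partition gives a cell with this property and with only $O(\ln J)$ further prescribed digits. It has $s/J\to\sigma$, and its $h_j$ agree with $h_\sigma$ apart from $o(J)$ generations and the term $\ln L$. This proves (\ref{Phi}). The same argument applied to (\ref{ann}) gives the ensemble exponent.

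Some remarks on the scope of these results are in order. Eq.\ (\ref{K}) holds for asymmetric splitting functions, whereas (\ref{main}) and (\ref{Phi}) require equal marginal distributions. The lags must be chosen independently of the record. The constant in (\ref{main}) has not been optimized, so for small $J$ only (\ref{K}) is quantitative. As in Ref.\ \cite{GEL}, different branchings must be independent.

Coarse graining, on the other hand, can be included. Suppose $\langle q_0\rangle=1$ and $\phi'(1)<\ln2$. Continuing the cascade indefinitely and averaging over each site replaces $\epsilon(x)$ by $\epsilon(x)\Delta(x)$. The $\Delta(x)>0$ are identically distributed and independent of each other and of $\epsilon$. Let $\kappa>1$ solve $\phi(\kappa)=(\kappa-1)\ln2$, with $\kappa=\infty$ if there is no solution. It is known that $\langle\Delta^\mu\rangle<\infty$ for all real $\mu<\kappa$ \cite{KP76,Molchan,Liu}. If $\kappa<\infty$, then $y^\kappa\Pr\{\Delta>y\}$ is bounded away from zero for $y\ge1$ \cite{Guivarch,Liu}.

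Eq.\ (\ref{K}) merely gains the term $\sum_i\ln\langle\Delta^{\lambda_i}\rangle$. \emph{For the coarse-grained sum $\tilde S$, Eq.\ (\ref{Phi}) holds with the constraint $m\le1$ replaced by}
\begin{equation}
m\le m_*=\min\Bigl\{1,\ \min_{i:\,\lambda_i>0}\kappa/\lambda_i\Bigr\}.
\label{cap}
\end{equation}

For the proof, write $\tilde S=\sum_xw_x\xi_x$, where $w_x$ are the terms of (\ref{S}) and $\xi_x=\prod_i\Delta(x+d_i)^{\lambda_i}$. Let $\|w\|_m=(\sum_xw_x^m)^{1/m}$. Applying (\ref{Phi}) to the orders $m_*\lambda_i$ shows that $\|w\|_{m_*}$ has the claimed exponent. We condition on $w$, fix $\delta>0$, and compare $\tilde S$ with this quantity. Each estimate below fails only with probability exponentially small in $J$.

For $m<m_*$ we have $\langle\xi^m\rangle<\infty$ and $\tilde S^m\le\sum_xw_x^m\xi_x^m$. Markov's inequality gives
\[
\tilde S\le e^{\delta J}\|w\|_m\le e^{\delta J}(LN)^{1/m-1/m_*}\|w\|_{m_*},
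\]
which is the upper bound as $m\to m_*$ and $\delta\to0$. For small $a>0$, convexity gives $\langle(\tilde S/S)^{-a}\rangle\le\langle\xi^{-a}\rangle<\infty$, so $\tilde S\ge e^{-\delta J}S$. This settles the case $m_*=1$.

If $m_*<1$, then $\Pr\{\xi>y\}\ge C_2y^{-m_*}$ for $y\ge1$, with $C_2>0$. Put $z=e^{-\delta J}\|w\|_{m_*}$. If some $w_x\ge z$, we already have $\tilde S\ge e^{-\delta J}z$. Otherwise the expected number of sites with $w_x\xi_x>z$ is at least $C_2e^{m_*\delta J}$. Each $\xi_x$ is independent of all but at most $n^2$ of the $\xi_{x'}$, so the variance of this number is at most $n^2$ times its mean. Chebyshev's inequality gives $\tilde S>z$, which completes the proof.

We now evaluate (\ref{Phi}) in simple cases. Its functional is convex in $1/m$, so $m$ may be taken constant between consecutive values of the $\sigma_i$ and $t_i$. For $n=1$ it reduces to $\inf_m[(1+\chi)\ln2+\phi(m\lambda_1)]/m$, which contains the linearized multifractal exponents of Refs.\ \cite{Molchan,OW,BGHM}.

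For two points at distance $d=2^{(1-t)J}$, put
\[
\phi_1(m)=\phi(m\lambda_1+m\lambda_2),\quad
\phi_2(m)=\phi(m\lambda_1)+\phi(m\lambda_2).
\]
On $(\sigma,t)$ we have $h_\sigma=0$, so by (\ref{B}) it is optimal for $m$ to keep its earlier value there. The functional is then affine in $\sigma$, and the minimax theorem gives
\begin{align}
\Phi=\inf_{0<m_1\le m_2\le1}\Bigl\{&
\frac{\chi\ln2}{m_1}+(1-t)\frac{\ln2+\phi_2(m_2)}{m_2}\nonumber\\
&+t\,\frac{\max[\ln2+\phi_1(m_1),\phi_2(m_1)]}{m_1}\Bigr\}.
\label{two}
\end{align}
At $m_1=m_2=1$, the switch between the two entries of the maximum is the ensemble phase transition of Ref.\ \cite{MC90}. In the following examples $\chi=0$.

The $p$-model \cite{MS87} and the symmetric $\alpha$-model \cite{SL85} both have multipliers $1\pm\alpha$ with equal probabilities. Their b.g.f.'s differ, and (\ref{K}) tells them apart. They share the same $\phi$, however, and hence have the same exponents (\ref{Phi}) for every $n$. The function $I(\mu)=\mu\phi'(\mu)-\phi(\mu)$ increases towards $\ln2$ for $\mu>0$ without reaching it, so one-point moments never freeze. For $\lambda_1=\lambda_2=\lambda>0$ we have $\phi_1\ge\phi_2$, and $(\ln2+\phi_1)/m$ is decreasing. Hence $m_1=m_2$ in (\ref{two}), and
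\begin{equation}
\Phi=\inf_{0<m\le1}\frac{\ln2+t\phi(2m\lambda)+2(1-t)\phi(m\lambda)}{m}.
\end{equation}
This falls below the ensemble value exactly when
\[
tI(2\lambda)+2(1-t)I(\lambda)>\ln2 .
\]
Two-point correlations therefore freeze at large orders for every $t<1$. For $\alpha=0.4$ and $t=0$ the threshold is $\lambda\approx2.5$.

For log-normal multipliers, $\phi(\mu)=\frac v2(\mu^2-\mu)$. Take orders of opposite sign, and put $\omega=\frac v2(\lambda_1^2+\lambda_2^2)$ and $\gamma=v|\lambda_1\lambda_2|\le\omega$. The $m_1$-term of (\ref{two}) decreases at least up to $\sqrt{\ln2/\omega}$, which is where the $m_2$-term has its minimum. Again $m_1=m_2=m$. The first entry of the maximum prevails for $m\le\sqrt{\ln2/\gamma}$, and beyond this point the functional increases. Thus
\begin{align}
\Phi&=\frac{\ln2}{m}+(\omega-t\gamma)m-\frac v2(\lambda_1+\lambda_2),\nonumber\\
\frac1{m^2}&=\max\Bigl\{1,\ \frac{\omega-t\gamma}{\ln2},\ \frac{\gamma}{\ln2}\Bigr\}.
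\label{logn}
\end{align}
There are three phases. In the first, the record reproduces the ensemble exponent. In the second, $\Phi$ contains the term $2\sqrt{(\omega-t\gamma)\ln2}$. This is not affine in $t$, so the correlation is not a power law in $d$. The third is dominated by pairs that straddle coarse bin boundaries, and it replaces the second ensemble phase of Ref.\ \cite{MC90}.

The nonresonance condition cannot be dropped for $n\ge4$. In the log-normal model, take the lags $(0,1,D,D+1)$ and the orders $(\lambda,-\lambda,\lambda,-\lambda)$. An uncut pair of neighbours contributes nothing to (\ref{Lambda}). For $D=\lfloor N/3\rfloor$ the digits alternate, and only one of the two pairs can be cut early. Eq.\ (\ref{Phi}) then reduces to (\ref{logn}) with $t=1$ and $\omega=\gamma=v\lambda^2$. For $D=N/2$ the two pairs are cut in the same generation $s$ whenever $s\ge2$, namely when $k_s=0$ and $k_{s+1}=\dots=k_J=1$. Otherwise both are cut by generation 1. Eq.\ (\ref{main}) now gives the same variational problem with $v$ doubled. Therefore
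\begin{equation}
\Phi=\begin{cases}
\max\{\ln2,\ |\lambda|\sqrt{v\ln2}\},& D=\lfloor N/3\rfloor,\\[2pt]
\max\{\ln2,\ |\lambda|\sqrt{2v\ln2}\},& D=N/2 .
\end{cases}
\end{equation}
The two exponents differ once $2v\lambda^2>\ln2$, although the separations agree up to a constant factor. No scaling rule based only on the orders of magnitude of the separations can thus cover all four-point functions. A related dependence on the arithmetic of a shift was found for L\'evy functions in Ref.\ \cite{JLZ}.

Eq.\ (\ref{K}) permits homogeneous cumulants of any number of points to be compared with data. Eqs.\ (\ref{Phi}) and (\ref{cap}) determine, for large $J$, the orders at which a record of given length still shows the ensemble exponents, and what it shows beyond them. The single-record problem for unequal marginal distributions, and for correlated branchings, remains open.

\end{document}
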